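\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.06in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[sc]{mathpazo}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorem*}{Theorem}

\newenvironment{claimproof}
  {\begin{proof}[Proof of the claim]}
  {\end{proof}}

\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\title{An affine group with an automorphism tower of length $\kappa^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Halevi and Kaplan proved that, for every infinite cardinal $\kappa$, some centerless group of cardinality $\kappa$ has an automorphism tower of length exactly $\kappa^+$. We give a short, self-contained proof, using an explicit group of affine maps of a rational vector space.
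\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

If a group $G$ has trivial center, then so does $\aut(G)$, and conjugation identifies $G$ with a normal subgroup of $\aut(G)$. Iterating, with unions at limit ordinals, produces the \emph{automorphism tower} $G=G_0\leq G_1\leq\cdots$, in which $G_{\alpha+1}=\aut(G_\alpha)$. Its \emph{length} $\tau(G)$ is the first $\alpha$ with $G_{\alpha+1}=G_\alpha$. The length is finite for finite $G$, by Wielandt \cite{Wielandt}, and less than $(2^{|G|})^+$ for infinite $G$, by Thomas \cite{Thomas,ThomasII}. The book \cite{ThomasBook} gives a full account of the subject.

In the other direction, Thomas \cite{Thomas} realized every length below $\kappa^+$ by a group of cardinality at most $\kappa$, and he asked whether an infinite group can have $\tau(G)\geq |G|^+$ \cite[Question 1.9]{ThomasII}. Uncountable examples were obtained by Just, Shelah and Thomas \cite{JST} using forcing, and by Shelah \cite{Shelah} in ZFC at strong limit singular cardinals of uncountable cofinality. Halevi and Kaplan \cite{HK} then settled the question at every infinite cardinal. We give a new proof of their result.

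\begin{theorem*}[Theorem \ref{T:main}]
Every infinite cardinal $\kappa$ is the cardinality of a centerless group $G$ with $\tau(G)=\kappa^+$.
\end{theorem*}

The proof in \cite{HK} adapts a module of Hartley \cite{Hartley} over a free group, embeds it in a topological module, and uses a characterization of the closed subgroups of $\mathrm{Sym}(\kappa)$ to realize the resulting semidirect product as one of them. It then applies \cite[Lemma 1.8]{JST}. That step rests on coding structures in graphs, on the Fried--Koll\'ar theorem coding graphs in fields, and on the description of the automorphisms of $\mathrm{PSL}_2$ over a field.

The proof below needs none of these, and quotes no result from the literature. The long tower comes from solving one system of equations along a tree. It becomes an automorphism tower once we adjoin the translations of a vector space and some diagonal maps whose eigenspaces record the order of $\kappa$.

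Several ideas are borrowed. Reducing automorphism towers to normalizer towers is the method of Thomas \cite{Thomas}. From \cite{HK} we take the use of a free group of rank $\kappa$ shifting the coordinates of an abelian group, the criterion \eqref{E:step}, and the upper bound in Lemma \ref{L:length}; see \cite[Lemmas 2.3, 2.7 and 2.9]{HK}. Letting the commutators of a new element run through all earlier levels is the idea behind Hartley's module, as presented in \cite[Proposition 2.10]{HK}. The tree argument is the familiar vanishing of $H^1$ for a coinduced module, and Lemma \ref{L:affine} is a standard kind of computation (compare \cite{Szechtman}).

\subsection*{AI Statement} This note and its proof were produced by an AI system, Claude, starting from the paper \cite{HK}.

\section{The Main Construction}

The \emph{normalizer tower} of a subgroup $H_0$ in a group $W$ is given by $H_{\alpha+1}=N_W(H_\alpha)$, with unions at limit ordinals. Its length is the first $\alpha$ with $H_{\alpha+1}=H_\alpha$. Our first lemma turns normalizers of linear groups into automorphism groups. For a $\QQ$-vector space $V$, we view $V\rtimes\GL(V)$ as the group of invertible affine maps of $V$, with $V$ as the translations. A group is \emph{divisible} if each of its elements has an $n$th root in it for every $n\geq 1$.

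\begin{lemma}\label{L:affine}
Suppose that $H\leq\GL(V)$ contains $-1$ and has no nontrivial divisible subgroup. Then $K=V\rtimes H$ is centerless, and conjugation is an isomorphism $V\rtimes N_{\GL(V)}(H)\to\aut(K)$.
\end{lemma}

\begin{proof}
An affine map commuting with all translations is a translation, and a translation commuting with $-1$ is trivial. So $K$ is centerless and the homomorphism in the statement is injective.

Let $\varphi\in\aut(K)$. Since $V$ is the largest divisible subgroup of $K$, $\varphi$ restricts to an additive, hence linear, automorphism $a$ of $V$. An element $k\in K$ conjugates $V$ by its linear part $h$, so the linear part of $\varphi(k)$ is $aha^{-1}$. Thus $aHa^{-1}=H$. Composing $\varphi$ with conjugation by $a^{-1}$, we may assume that it fixes $V$ pointwise and preserves linear parts. Then $\varphi(-1)$ has the form $v\mapsto b-v$. Composing further with conjugation by the translation $-b/2$, we may also assume that $\varphi(-1)=-1$. Now $\varphi$ preserves $C_K(-1)=H$ and preserves linear parts, so it fixes $H$ pointwise. Hence $\varphi$ is the identity.
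\end{proof}

From now on $\kappa$ is an infinite cardinal and $F$ is the free group on $\{e_i:i<\kappa\}$. Let $F$ act freely on a nonempty set $\Omega$, to be chosen below, and let $V$ be the $\QQ$-vector space with basis $\{v_\omega:\omega\in\Omega\}$. Permuting this basis embeds $F$ in $\GL(V)$. Let $A\leq\GL(V)$ be the group of all diagonal maps, which we identify with the functions $\Omega\to\QQ^\times$, and put
\[W=A\rtimes F\leq \GL(V).\]
For $x\in A$ and $s\in F$, the commutator $[x,s]=xsx^{-1}s^{-1}$ is the element $\omega\mapsto x(\omega)/x(s^{-1}\omega)$ of $A$.

Suppose that $F\leq H_0\leq W$, let $(H_\alpha)$ be the normalizer tower of $H_0$ in $W$, and put $D_\alpha=H_\alpha\cap A$, so that $H_\alpha=D_\alpha F$. Any $x\in A$ centralizes $D_\alpha$ and satisfies $x^{\pm1}e_ix^{\mp1}=[x,e_i]^{\pm1}e_i$. Therefore
\begin{equation}\label{E:step}
D_{\alpha+1}=\{x\in A: [x,e_i]\in D_\alpha\text{ for all }i<\kappa\}.
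\end{equation}

\begin{lemma}\label{L:length}
If $H_1\neq H_0$, then this tower has length exactly $\kappa^+$.
\end{lemma}

\begin{proof}
First, for any sequence $(y_i)_{i<\kappa}$ in $A$ there is $x\in A$ with $[x,e_i]=y_i$ for all $i$. Indeed, the equations to be solved are
\[x(\omega)=y_i(\omega)\,x(e_i^{-1}\omega)\qquad(\omega\in\Omega,\ i<\kappa).\]
For each equation, draw an edge between $\omega$ and $e_i^{-1}\omega$. The action is free, so each orbit becomes a copy of the Cayley graph of $F$, which is a tree. Set $x=1$ at one point of each orbit, and let the equations determine $x$ along the unique paths from that point.

We now show by induction that $D_{\alpha+1}\neq D_\alpha$ for all $\alpha<\kappa^+$. The case $\alpha=0$ is the hypothesis. For $0<\alpha<\kappa^+$, pick an element of $D_{\beta+1}\setminus D_\beta$ for each $\beta<\alpha$, and list these elements as $(y_i)_{i<\kappa}$, allowing repetitions. Take $x$ as above. All the $y_i$ lie in $D_\alpha$, but no $D_\beta$ with $\beta<\alpha$ contains them all. By \eqref{E:step}, $x$ lies in $D_{\alpha+1}$ and not in $\bigcup_{\beta<\alpha}D_{\beta+1}=D_\alpha$.

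Finally, let $x\in D_{\kappa^++1}$. Since $\kappa^+$ is regular, the commutators $[x,e_i]$, $i<\kappa$, lie in a single $D_\alpha$ with $\alpha<\kappa^+$. Hence $x\in D_{\alpha+1}\leq D_{\kappa^+}$.
\end{proof}

It remains to choose $\Omega$ and $H_0$ so that the normalizers in $W$ are the full normalizers in $\GL(V)$. Let
\[T=\{(g,\,ge_i,\,ge_j): g\in F,\ i<j<\kappa\},\qquad \Omega=F\sqcup T.\]
The group $F$ acts freely on $\Omega$ by left multiplication, coordinatewise on $T$. For $t=(t_1,t_2,t_3)\in T$, define $d_t\in A$ by
\[d_t(t)=2,\qquad d_t(t_1)=3,\qquad d_t(t_2)=5,\qquad d_t(t_3)=7,\]
and $d_t(\omega)=1$ at all other points. Put
\[H_0=\langle F,\ -1,\ d_t\ (t\in T)\rangle .\]
Since $sd_ts^{-1}=d_{st}$ for $s\in F$, the group $D_0$ is generated by $-1$ and the $d_t$.

\begin{proposition}\label{P:rigid}
For this choice, $N_{\GL(V)}(H_\alpha)=H_{\alpha+1}$ for every ordinal $\alpha$.
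\end{proposition}

\begin{proof}
We first recognize the maps $d_t$ inside $H_\alpha$.

\begin{claim}\label{C:recognize}
If $h\in H_\alpha$ is conjugate in $\GL(V)$ to some $d_t$, then $h=d_u$ for some $u\in T$.
\end{claim}

\begin{claimproof}
Let $E$ consist of those $x\in A$ that equal $1$ at all but finitely many points and whose values on $T$ are quotients of odd integers. This is a subgroup normalized by $F$. We check by induction that $E\cap D_\beta=\{1\}$ for all $\beta$. An element $x=\pm\prod_t d_t^{n_t}$ of $D_0$ has $x(t)=\pm2^{n_t}$ for $t\in T$. If $x\in E$, then all $n_t$ vanish and the sign is $+$. If $x\in E\cap D_{\beta+1}$, then every $[x,e_i]$ lies in $E\cap D_\beta=\{1\}$. So $x$ is constant on each orbit of $F$, and $x=1$ because the orbits are infinite. Limit stages are immediate.

Write $h=xs$ with $x\in D_\alpha$ and $s\in F$. The map $h$ has an eigenvector, whose support is a finite nonempty $s$-invariant subset of $\Omega$. As $F$ is torsion-free and acts freely, $s=1$. So $h$ is diagonal, and by comparing eigenspaces with those of $d_t$, it takes each of the values $2,3,5,7$ once and equals $1$ elsewhere. Since $h\notin E$, the value $2$ is taken at some $u\in T$. Then $hd_u^{-1}\in E\cap D_\alpha=\{1\}$.
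\end{claimproof}

Let $a\in\GL(V)$ normalize $H_\alpha$; we must show that $a\in W$. By Claim \ref{C:recognize}, applied to conjugates by $a$ and by $a^{-1}$, there is a permutation $\pi$ of $T$ with $ad_ta^{-1}=d_{\pi(t)}$. The eigenspaces of $d_t$ for $2,3,5,7$ are the lines spanned by $v_t,v_{t_1},v_{t_2},v_{t_3}$, and $a$ maps them to the corresponding eigenspaces of $d_{\pi(t)}$. Every element of $F$ occurs in some triple. So $\pi$ extends to a permutation of $\Omega$ such that
\[a(\QQ v_\omega)=\QQ v_{\pi(\omega)}\quad(\omega\in\Omega),\qquad \pi(t)=(\pi(t_1),\pi(t_2),\pi(t_3))\quad(t\in T).\]

Fix $g\in F$. The triples beginning with $g$ are mapped by $\pi$ onto those beginning with $\pi(g)$. By the definition of $T$, it follows that $\pi(ge_i)=\pi(g)e_{f(i)}$ for an order-preserving bijection $f:\kappa\to\kappa$, and the only such bijection is the identity. Thus $\pi(ge_i)=\pi(g)e_i$ for all $g$ and $i$. As the $e_i$ generate $F$, we get $\pi(g)=sg$ for all $g\in F$, where $s=\pi(1)$. Then $\pi$ agrees with $s$ on $T$ as well, so $as^{-1}\in A$ and $a\in W$.
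\end{proof}

\begin{theorem}\label{T:main}
The group $G=V\rtimes H_0$ is centerless, has cardinality $\kappa$, and satisfies $\tau(G)=\kappa^+$.
\end{theorem}

\begin{proof}
Both $V$ and $H_0$ have cardinality $\kappa$. In $F$ and in $\QQ^\times$, only the identity is an $n$th power for every $n\geq1$. Hence $F$ and $A$ have no nontrivial divisible subgroup, and neither does $W$. Lemma \ref{L:affine} therefore applies to every $H_\alpha$. Together with Proposition \ref{P:rigid}, it shows that $G$ is centerless and that conjugation identifies $V\rtimes H_{\alpha+1}$ with $\aut(V\rtimes H_\alpha)$, the subgroup $V\rtimes H_\alpha$ corresponding to the inner automorphisms. Both towers take unions at limits, so $G_\alpha=V\rtimes H_\alpha$ for all $\alpha$.

The scalar map $2$ is central in $W$, so it lies in $H_1$. It is not in $H_0$, since each element of $D_0$ equals $\pm1$ at all but finitely many points. Lemma \ref{L:length} now gives $\tau(G)=\kappa^+$.
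\end{proof}

\end{document}
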